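# Run-sorting preserves slopes: a maximal form of the peak theorem, for all words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson and Nabawanda proved that sorting the runs of a uniformly random permutation does not change the distribution of its set of peak values. We extend this to the rearrangements of any multiset. We also show that valleys are preserved jointly with peaks, and so is a much finer statistic, the multiset of *slopes*. The proof is an explicit bijection, a product of involutions. Finally, we give a product formula for the fibres of run-sorting, and for every multiset we exhibit a preserved statistic that has no proper preserved refinement.

## 1. Known and new results

### 1.1 Setting

A *word* is a nonempty finite sequence of positive integers. A *letter* is an occurrence in a word, and letters are compared by value. A *factor* is a contiguous subword. Throughout, $W$ is the set of all rearrangements of a fixed word, for example $W=S_n$.

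A *run* is a maximal weakly increasing factor. The first letter of a run $R$ is its *head* $h(R)$, and a *$v$-run* is a run with head $v$. The word $\operatorname{rs}(w)$ is obtained by sorting the runs of $w$ by their heads, keeping runs with equal heads in their original order. A word is *sorted* if its heads weakly increase. The sorted words form the image of $\operatorname{rs}$; they are called *flattened* in [4, 6]. On permutations, $\operatorname{rs}$ is the run-sorting map of [2].

A *plateau* is a maximal constant factor. Give $w$ the neighbour $+\infty$ at both ends. A *peak* is a plateau larger than both its neighbours, and a *valley* is a plateau smaller than both. We write:

- $\mathrm{Pk}(w)$ for the multiset of peaks, each recorded with its value and length;
- $\mathrm{Pk}^*(w)$ for the multiset of *132-peaks*, the peaks whose left neighbour is smaller than their right neighbour;
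- $\mathrm{Val}(w)$ for the multiset of values of valleys;
- $\mathrm{DB}(w)$ for the multiset of descent bottoms, the values $w_{i+1}$ with $w_i>w_{i+1}$;
- $\mathrm{LRMin}(w)$ for the set of values of left-to-right minima.

A statistic $f$ on $W$ is *preserved* if $f(w)$ and $f(\operatorname{rs}w)$ have the same distribution for uniform $w\in W$.

### 1.2 Previous results

**Theorem (Alexandersson–Nabawanda [2]).** *On $S_n$, the following two tuples are equidistributed:*
$$
\big(\mathrm{DB}(\pi),\mathrm{LRMin}(\pi),\mathrm{Pk}^*(\pi),\mathrm{Pk}(\pi)\big),\qquad
\big(\mathrm{DB}(\pi),\mathrm{LRMin}(\pi),\mathrm{Pk}^*(\pi),\mathrm{Pk}(\operatorname{rs}\pi)\big).
$$

Their bijection is recursive and, as they point out, depends on non-canonical choices.

Later, Coopman and Rubey [5] related occurrences of the pattern 13-2 in $\operatorname{rs}(\pi)$ to invisible inversions. Alon, Defant and Kravitz [3] found the permuton limit of $\operatorname{rs}(\pi)$. Alexandersson [1] proved that the generating polynomial of peak sets is stable, and Mansour, Nabawanda and Shattuck [7] studied inversions of sorted permutations. To our knowledge, the theorem above is still the strongest result on preservation of peaks. Our proofs do not use any of these results.

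### 1.3 Three finer statistics

**Slopes.** For a run $R$, let $\mu(R)$ be the least value to the right of $R$, with $\mu(R)=\infty$ for the last run. The *floor* of $R$ is
$$b(R)=\max\{h(R),\mu(R)\}.$$
The letters of $R$ that exceed $b(R)$ form a suffix $F$ of $R$. If $F$ is nonempty, we call $F$ a *flank* and $(b(R);F)$ a *slope*. Let $\mathrm{Sl}(w)$ be the multiset of slopes. It determines both peaks and valleys (Lemma 4).

**The code.** A letter lying in no flank is a *base letter*. The flank of a run $R$ has a *foot*, which is a base letter of value $b(R)$:

- if $h(R)>\mu(R)$, it is the letter just before the flank;
- otherwise, it is the leftmost letter of value $\mu(R)$ to the right of $R$.

Distinct flanks have distinct feet (Lemma 4). For each value $v$, read the base letters of value $v$ from left to right. For each of them, record the flank whose foot it is, or the empty word $\varepsilon$ if there is none. This gives a list $C_v$. Put $\mathrm{Code}(w)=(C_v)_v$.

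For example, $w=233\;14\;2\;124\;3$ has floors $2,1,2,3,\infty$ and slopes $(2;33),(1;4),(3;4)$. Its code is
$$C_1=(\varepsilon,4),\qquad C_2=(33,\varepsilon,\varepsilon),\qquad C_3=(4).$$

On $W$, the slopes determine the code up to the order within each list. On $S_n$ the two statistics are therefore equivalent.

**The left forest.** We use the classical Cartesian tree [9], allowing equal letters. Write $w=X_0\,a\,X_1\,a\cdots a\,X_k$, where $a=\min w$ and the possibly empty factors $X_i$ do not contain $a$. The tree $T(w)$ has a root labelled $a$ with $k+1$ ordered slots. Slot $i$ holds $T(X_i)$, or is empty if $X_i$ is. Detach the content of the last slot at every node. The resulting multiset of trees is the *left forest* $\Lambda(w)$.

The left forest determines $\mathrm{DB}$, since each nonempty non-last slot of a node labelled $a$ gives one descent bottom $a$. It also determines $\mathrm{LRMin}$: start at the unique node with the least label and follow first slots.

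### 1.4 New results

**Theorem 1.** *For every $W$ there is an explicit bijection $\Phi:W\to W$ such that*
$$
\Lambda(\Phi w)=\Lambda(w),\qquad \mathrm{Pk}^*(\Phi w)=\mathrm{Pk}^*(w),\qquad \mathrm{Sl}(\operatorname{rs}\Phi w)=\mathrm{Sl}(w).
$$
*In particular, $\Phi$ leaves $\mathrm{DB}$, $\mathrm{LRMin}$ and $\mathrm{Pk}^*$ unchanged, and*
$$\mathrm{Pk}(\operatorname{rs}\Phi w)=\mathrm{Pk}(w),\qquad \mathrm{Val}(\operatorname{rs}\Phi w)=\mathrm{Val}(w).$$

This contains the theorem of [2] and is already much stronger on $S_n$. There $\mathrm{Pk}$ takes fewer than $2^n$ values, whereas $\mathrm{Sl}$ takes one value for each set partition of $\{2,\dots,n\}$.

For a code $C$, let

- $K_v$ be the length of $C_v$;
- $s_v$ be the number of nonempty entries of $C_v$;
- $g_v$ be the number of entries of the lists $C_u$, $u<v$, that end with a letter greater than $v$.

We take $\binom ab=0$ unless $0\le b\le a$, and $[v\in L]$ denotes an indicator.

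**Theorem 2.** *Let $C$ be the code of a word with least letter $m$. Fix integers $k_v\geq0$ for $v>m$, almost all zero, and a finite set $L$ of integers greater than $m$. Consider the words that have exactly $k_v$ runs with head $v$ for each $v>m$, and have $\mathrm{LRMin}=L\cup\{m\}$. Among them, the number with $\mathrm{Code}(w)=C$ and the number with $\mathrm{Code}(\operatorname{rs}w)=C$ both equal*
$$
\prod_{v>m}\binom{K_v-s_v}{k_v-s_v}\binom{g_v+s_v}{k_v-[v\in L]}. \tag{1}
$$
*Consequently, a sorted word $\tau$ with code $C$ satisfies*
$$
|\operatorname{rs}^{-1}(\tau)|=|\{w:\mathrm{Code}(w)=C\}|=\prod_{v>m}\binom{K_v+g_v+1}{K_v}. \tag{2}
$$

**Corollary 3 (maximality).** *On every $W$, the code is preserved. No preserved statistic takes more values than the code. If a pair $(\mathrm{Code},f)$ is preserved, then $f$ is a function of the code. On $S_n$, the same holds with $\mathrm{Sl}$ in place of the code.*

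The rule for equal heads matters. In [2], the runs of a word are sorted lexicographically, and that rule does not preserve peaks. Three rearrangements of $1122$ have a peak, namely $1212$, $1221$ and $2121$. Only $1212$ has one after lexicographic sorting.

## 2. Slopes and codes

Call a family $C=(C_v)$ of lists *admissible* if:

- its total number of entries is finite and positive;
- each entry of $C_v$ is a possibly empty weakly increasing word in letters greater than $v$;
- the first entry of the first nonempty list is $\varepsilon$.

For such a family, let $\tau_C$ be the concatenation, in increasing order of $v$, of the words
$$F_1\,v\,F_2\,v\cdots F_K\,v,\qquad\text{where } C_v=(F_1,\dots,F_K).$$

**Lemma 4.**

1. *$\mathrm{Pk}(w)$ is the multiset of final plateaus of the flanks. $\mathrm{Val}(w)$ is the multiset of floors of the slopes, together with one copy of $\min w$. A sorted word has as many peaks as descents.*
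2. *Heads, feet and the letters of the last run are base letters. Distinct flanks have distinct feet, and $\mathrm{Code}(w)$ is admissible.*
3. *For admissible $C$, the word $\tau_C$ is the unique sorted word with code $C$.*

*Proof.* Call a run *grounded* if $h(R)\le\mu(R)$. Let $G_1,\dots,G_t$ be the grounded runs from left to right, so $G_t$ is the last run. The head of $G_1$ is the leftmost minimal letter of $w$. Applying this observation to the suffix after $G_i$ shows that, for $i<t$, the head of $G_{i+1}$ is the leftmost letter of value $\mu(G_i)$ to the right of $G_i$. In particular, $b(G_i)=h(G_{i+1})$.

(1) A non-final run $R$ ends with a letter greater than $\mu(R)$. So it has a flank exactly when it is nonconstant, and it is always nonconstant if it is grounded. The peaks are precisely the final plateaus of the non-final nonconstant runs. This gives the statement about $\mathrm{Pk}$.

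The valleys are the initial plateaus of the runs that are nonconstant or final. These runs are the nonconstant ungrounded runs, whose floors equal their heads, together with $G_1,\dots,G_t$. The heads of the latter are $\min w,\,b(G_1),\dots,b(G_{t-1})$. This gives the statement about $\mathrm{Val}$.

In a sorted word every run is grounded, so every non-final run ends in a peak.

(2) Heads, feet and letters of the last run do not exceed the floors of their own runs, so they are base letters. The foot of the flank of an ungrounded run lies in that run. The foot of the flank of $G_i$ is the head of $G_{i+1}$. These letters are distinct, and none is the head of $G_1$. Admissibility follows.

(3) The descents of $\tau_C$ occur exactly at the ends of the nonempty $F_j$. Hence $\tau_C$ is sorted, and each nonempty $F_j$ is a flank whose foot is the following $v$. So $\tau_C$ has code $C$.

Conversely, in a sorted word every flank directly precedes its foot. The base letters weakly increase, since for $i<t$ those of $G_i$ lie between $h(G_i)$ and $h(G_{i+1})$. Thus a sorted word with code $C$ equals $\tau_C$. ∎

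For permutations, an admissible code is a set partition of $\{2,\dots,n\}$: each slope, floor included, is one non-singleton block. In this case $C\mapsto\tau_C$ is the bijection of Nabawanda, Rakotondrajao and Bamunoba [8].

## 3. Proof of Theorem 1

Fix values $m_1<\dots<m_r$. Let $W'$ be the set of words in $W$ whose set of head values is $\{m_1,\dots,m_r\}$. It suffices to construct $\Phi$ on each $W'$.

### 3.1 Interpolating between the two sides

Let $w\in W'$ and $v\in\{m_1,\dots,m_r\}$. The *tail* $E_v(w)$ is the longest factor that starts at the head of the last $v$-run and has all its letters at least $v$. It is a concatenation of whole runs, and all of these except the first have heads greater than $v$.

Define a modified floor $b_v(R)$ for each run $R$:

- **(a)** If $R$ lies in $E_v(w)$, then $b_v(R)$ is the maximum of $h(R)$ and the least value in $E_v(w)$ to the right of $R$. The latter is $\infty$ if $R$ ends the tail.
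- **(b)** If $R$ is the last $m_i$-run for some $m_i<v$, then $b_v(R)=m_{i+1}$.
- **(c)** Otherwise, $b_v(R)=h(R)$.

Define $\mathrm{Sl}_v(w)$ in the same way as $\mathrm{Sl}(w)$, using $b_v$ in place of $b$.

**Lemma 5.** *$\mathrm{Sl}_{m_1}(w)=\mathrm{Sl}(w)$ and $\mathrm{Sl}_{m_r}(w)=\mathrm{Sl}(\operatorname{rs}w)$.*

*Proof.* Since $m_1=\min w$, the tail $E_{m_1}(w)$ is a suffix of $w$, and every run before it has $\mu(R)=m_1$. Hence $b_{m_1}=b$.

Now let $R_1,\dots,R_k$ be the runs of $w$ in sorted order. The tail $E_{m_r}(w)$ is $R_k$. Therefore $b_{m_r}(R_k)=\infty$, and $b_{m_r}(R_i)=h(R_{i+1})$ for $i<k$.

So $R_i$ contributes to $\mathrm{Sl}_{m_r}(w)$ exactly when it ends a non-final run $R_j\cdots R_i$ of $\operatorname{rs}(w)$. That run has floor $h(R_{i+1})$. The letters of $R_j,\dots,R_{i-1}$ are at most $h(R_i)\le h(R_{i+1})$. Its slope is therefore the contribution of $R_i$. ∎

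### 3.2 The involutions

Let $u=m_{j-1}$ and $v=m_j$, where $2\le j\le r$. Call a letter *small* if it is at most $v$, and *large* otherwise. Write
$$w=B_0\,a_1B_1\,a_2B_2\cdots a_tB_t,$$
where the $a_i$ are the small letters and the $B_i$ are possibly empty blocks of large letters.

Let $a_p$ be the last small letter of $E_u(w)$, and let $a_q$ be the last small letter of $E_v(w)$. These tails end with $a_pB_p$ and $a_qB_q$ respectively. By their maximality,
$$
a_{p+1}<u\le a_p\quad(\text{if }p<t),\qquad a_{q+1}<v=a_q\quad(\text{if }q<t). \tag{3}
$$

**Define $\varphi_v(w)$ by exchanging the blocks $B_p$ and $B_q$.** If $p=q$, nothing changes.

**Lemma 6.** *The map $\varphi_v$ is an involution of $W'$ that leaves $\Lambda$ and $\mathrm{Pk}^*$ unchanged.*

*Proof.* Put $w'=\varphi_v(w)$, and follow the individual letters through the exchange.

*Involution.* The only letters whose left neighbour can change are the first letters of $B_p$ and $B_q$, and the letters $a_{p+1}$ and $a_{q+1}$. The former are heads in neither word. By (3), the latter are heads in both. Thus the same letters are heads in $w$ and $w'$, and $w'\in W'$.

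The indices $p$ and $q$ depend only on the sequence $a_1,\dots,a_t$ and on which of these letters are heads. So they are the same for $w'$, and $\varphi_v(w')=w$. Note that $E_u(w')$ ends with $a_pB_q$, and $E_v(w')$ ends with $a_qB_p$.

*The left forest.* The subtree of $T(w)$ rooted at the node containing $a_p$ comes from the maximal factor around $a_p$ whose letters are at least $a_p$. By (3), this factor ends with $a_pB_p$. So the last slot of that node holds $T(B_p)$. The same holds for $a_q$ and $B_q$.

Exchange the contents of these two slots. Labels still strictly increase away from the root, so the result is $T(w')$. Only attachments at last slots have changed, and hence $\Lambda(w')=\Lambda(w)$.

*The 132-peaks.* The two words have the same plateaus. A plateau that ends $E_u$ is not a 132-peak: if it is a peak, its left neighbour lies in the same run and so is at least $u$, while its right neighbour is less than $u$. The same applies to $E_v$, and to both words.

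A plateau whose right neighbour changes ends at $a_p$, at $a_q$, or at the last letter of $B_p$ or $B_q$. In each word it either ends one of the two tails or is followed by a larger letter. So it is a 132-peak in neither word.

It remains to consider the other plateaus whose left neighbour changes. One that starts at $a_{p+1}$ or $a_{q+1}$ is a peak in neither word. One that is a proper prefix of $B_p$ or $B_q$ has a small left neighbour in both words and keeps its large right neighbour. Its status is therefore unchanged. ∎

**Lemma 7.** *$\mathrm{Sl}_u(w)=\mathrm{Sl}_v(\varphi_vw)$.*

*Proof.* Put $w'=\varphi_v(w)$. For a run $R$ of $w$, let $R'$ be the run of $w'$ headed by the same letter. Small heads keep their order, so for $m_i\le v$ the last $m_i$-runs correspond. Below, $b_u$ is evaluated in $w$ and $b_v$ in $w'$.

Let $P$ and $Q$ be the runs of $w$ containing $a_p$ and $a_q$. These letters are the last small letters of $P$ and $Q$, so $P=Q$ exactly when $p=q$. We use three facts:

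- $Q$ is the last $v$-run, and $Q'$ is the only run in $E_v(w')$ with a small head.
- The first run of $E_u(w)$ is the last $u$-run. All its other runs have heads at least $v$, and $P$ is its last run with a small head.
- $R'=R$ as words unless $R\in\{P,Q\}$.

*Case 1: $h(R)$ is large.* Suppose $R$ lies in $B_p$. This block ends both $E_u(w)$ and $E_v(w')$, so rule (a) gives $b_u(R)=b_v(R')$.

Otherwise both floors equal $h(R)$. Indeed, if the run lies in the relevant tail, then the small letter $a_p$ or $a_q$ lies to its right in that tail. If it does not, rule (c) applies.

*Case 2: $h(R)$ is small and $R\notin\{P,Q\}$.* Then $R'$ is outside $E_v(w')$. If $R$ is outside $E_u(w)$, it is not the last $u$-run, and rules (b) and (c) give $b_u(R)=b_v(R')$.

Suppose instead that $R$ lies in $E_u(w)$. It lies to the left of $P$, so $P$ is a $v$-run, and rule (a) gives $b_u(R)=v$. Also, $R'$ is the last $u$-run or a $v$-run. Rule (b) or (c) gives $b_v(R')=v$.

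In Cases 1 and 2, then, $R$ and $R'$ make the same contribution.

*Case 3: the runs $P$ and $Q$.* Let $\nu$ be the least value in $B_p$ after its first run, or $\infty$ if there is none. Then $\nu>v$, and rule (a) gives
$$b_u(P)=\nu=b_v(Q').$$
Both $P$ and $Q'$ consist of small letters followed by the first run of $B_p$, if there is one. They therefore make the same contribution. If $p=q$, we are done.

Suppose $p\ne q$. Then $Q$ is outside $E_u(w)$, since otherwise $P$ would be a later $v$-run. Hence $b_u(Q)=v$ by rule (c). The run $P'$ is outside $E_v(w')$ and is the last $u$-run or a $v$-run. Hence $b_v(P')=v$. Both $Q$ and $P'$ consist of small letters followed by the first run of $B_q$, if there is one. So they also make the same contribution. ∎

### 3.3 The bijection

On $W'$, define
$$\Phi=\varphi_{m_r}\circ\cdots\circ\varphi_{m_3}\circ\varphi_{m_2},$$
which is the identity if $r=1$. By Lemma 6, $\Phi$ is a bijection that leaves $\Lambda$ and $\mathrm{Pk}^*$ unchanged. By Lemmas 5 and 7,
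$$
\mathrm{Sl}(w)=\mathrm{Sl}_{m_1}(w)=\mathrm{Sl}_{m_2}(\varphi_{m_2}w)=\dots=\mathrm{Sl}_{m_r}(\Phi w)=\mathrm{Sl}(\operatorname{rs}\Phi w).
$$
The statements about peaks and valleys follow from Lemma 4(1). This proves Theorem 1. ∎

**Examples.** The permutation $\pi=297368514$ has slopes $(2;9)$ and $(3;68)$. We have
$$297368514\ \xrightarrow{\varphi_2}\ 241973685\ \xrightarrow{\varphi_3}\ 268519734,$$
and $\varphi_5$ and $\varphi_7$ change nothing. Then $\operatorname{rs}(\Phi\pi)=19\;268\;3457$, which has the same two slopes.

For the word $w=233\;14\;2\;124\;3$ of §1.3, we get $\Phi w=233\;14\;24\;3\;12$ and $\operatorname{rs}(\Phi w)=14\;12233\;24\;3$. The slopes are again $(1;4)$, $(2;33)$ and $(3;4)$.

## 4. Proof of Theorem 2 and Corollary 3

In both counts we build words by treating the values $v>m$ in increasing order. While treating $v$, we drop the subscript from $K_v,s_v,g_v,k_v$ and put $c=k-s$. Every value in $\mathrm{LRMin}$ is the value of a head.

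### 4.1 Words with $\mathrm{Code}(w)=C$

Heads are base letters. So a value with $K_v=0$ must have $k_v=0$ and $v\notin L$, in agreement with (1). If $C_m$ is the only nonempty list, all heads equal $m$, and Lemma 4(3) forces $w=\tau_C$.

Otherwise, let $v>m$ be the largest value with a nonempty list $C_v=(F_1,\dots,F_K)$. Let $C^-$ be $C$ with this list emptied. A word $w^-$ with code $C^-$ has $g+1$ *gaps*: its beginning, and the position after each flank that ends with a letter greater than $v$. Number the gaps from left to right.

**Claim.** *Each word with code $C$ arises exactly once from the following construction. Choose $w^-$ with code $C^-$, and integers $0=d_0\le d_1\le\dots\le d_{g+1}\le K$. Insert $\prod_{d_{i-1}<j\le d_i}(vF_j)$ into gap $i$, and append $\prod_{j>d_{g+1}}(F_jv)$ at the end.*

*Proof.* First we check that the construction gives code $C$. The heads of $w^-$ and the letters of its last run are less than $v$. So each gap is followed by a letter less than $v$, and the inserted material forms ungrounded $v$-runs. Their flanks are the nonempty $F_j$, each with the preceding $v$ as its foot.

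In the appended material, each nonempty $F_j$ ends a grounded run with floor $v$. It is the flank of that run, and its foot is the following $v$. All the displayed letters $v$ are base letters. The non-final runs of $w^-$ remain runs and keep their floors, flanks and feet. The letters of its last run remain base letters. So the code is $C$.

Conversely, let $w$ have code $C$. Write $w=XY$, where $X$ ends at the last letter less than $v$. No head exceeds $v$, and neither does the last letter of $w$. Hence $Y$ is a possibly empty product of words $Fv$, where each $F$ is a possibly empty weakly increasing word in letters greater than $v$.

Each maximal sequence of consecutive $v$-runs in $X$ is a product of words $vF$, with $F$ of the same kind. It starts $w$ or follows a letter greater than $v$, and it precedes a letter less than $v$. Delete these sequences and $Y$, and call the result $w^-$.

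No runs merge in this deletion. The heads and the last letter of $w^-$ are less than $v$, so all its base letters are less than $v$. Therefore the deleted sequences occupied gaps of $w^-$. By the first part of the proof, $w^-$ has code $C^-$ and the deleted words $F$ form the list $C_v$. This deletion recovers $w^-$ and the $d_i$ from $w$, which gives uniqueness. ∎

For $u<v$, the construction changes neither the number of $u$-runs nor whether $u\in\mathrm{LRMin}$. We have $v\in\mathrm{LRMin}$ exactly when $d_1>0$. Put
$$J=\{j\ge1: F_j=\varepsilon\text{ and }j\in\{d_1,\dots,d_{g+1}\}\}.$$
Each nonempty $F_j$ accounts for one $v$-run. So does each nonempty insertion into a gap whose last $F_j$ is empty. The number of $v$-runs is thus $s+|J|$. We need $|J|=c$, which gives $\binom{K-s}{c}$ choices for $J$.

Given $J$, the multiset $\{d_1,\dots,d_{g+1}\}$ must contain $J$. Its elements come from a set of $k+1$ values: zero, the elements of $J$, and the $s$ indices with $F_j\neq\varepsilon$. The numbers of such multisets that avoid $0$ and that contain $0$ are, respectively,
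$$\binom{g-c+k}{k-1}=\binom{g+s}{k-1},\qquad \binom{g-c+k}{k}=\binom{g+s}{k}.$$
Induction on the number of nonempty lists gives (1).

### 4.2 Words with $\mathrm{Code}(\operatorname{rs}w)=C$

By Lemma 4(3), these are the words with $\operatorname{rs}(w)=\tau_C$. Such a word corresponds to the following two choices:

1. a cutting of $\tau_C$ into weakly increasing *pieces* with weakly increasing heads, which will be the runs of $w$;
2. an ordering of the pieces that keeps those with equal heads in order and has a descent at every junction.

The head of a piece has no smaller letter to its right in $\tau_C$, so it is a base letter. A cut before a foot is *forced*, because these are the descents of $\tau_C$. A cut before any other non-initial base letter is *optional*. Every set of optional cuts gives a valid cutting, since the base letters weakly increase.

Deleting the pieces with the largest head from a valid ordering leaves a valid ordering. We may therefore build the orderings by inserting pieces in increasing order of head. (For permutations, a related run-by-run encoding appears in [5].) The pieces with head $m$ have a valid ordering exactly when no optional cut is made before an $m$, and it is then unique.

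For $v>m$, having $k$ pieces with head $v$ means making $c$ of the $K-s$ optional cuts before letters $v$. This can be done in $\binom{K-s}{c}$ ways. If $k=0$, there is nothing to insert and $v\notin\mathrm{LRMin}$, in agreement with (1).

Suppose $k\ge1$. Let the pieces with head $v$ be $P_1,\dots,P_k$, and let $P_0$ be the piece preceding them in $\tau_C$. Put $\delta=1$ if the cut before $P_1$ is forced, and $\delta=0$ otherwise.

The new pieces can be inserted at the beginning, or after an already placed piece that ends with a letter greater than $v$. Such a piece ends with a flank of $\tau_C$. There are $g$ of them for which the foot is less than $v$. The only other possibility is $P_0$, which qualifies exactly when $\delta=1$. So there are $g+1+\delta$ available positions, which we number from left to right.

An insertion is a sequence of positions $\gamma_1\le\dots\le\gamma_k$ for $P_1,\dots,P_k$. It is valid exactly when $\gamma_i<\gamma_{i+1}$ whenever the cut between $P_i$ and $P_{i+1}$ is optional. There are $c-1+\delta$ such cuts.

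Subtract from each $\gamma_i$ the number of required strict inequalities before it. This gives an arbitrary weakly increasing sequence of length $k$ in $\{1,\dots,g+2-c\}$, with the same first term. Now $v\in\mathrm{LRMin}$ exactly when $\gamma_1=1$. There are $\binom{g+s}{k-1}$ sequences with $\gamma_1=1$, and $\binom{g+s}{k}$ with $\gamma_1>1$.

These counts do not depend on the choices made for other values. Multiplying them gives (1).

### 4.3 Conclusion

Sum (1) over $L$ and all the $k_v$. By Pascal's rule and Vandermonde's identity, the factor for $v$ becomes
$$\sum_k\binom{K-s}{K-k}\binom{g+s+1}{k}=\binom{K+g+1}{K}.$$
This proves (2) and completes the proof of Theorem 2. ∎

*Proof of Corollary 3.* A code determines the multiset of letters, so (2) shows that the code is preserved on $W$.

Let $N$ be the number of sorted words in $W$. By Lemma 4, the code takes exactly $N$ values on $W$. Every value of a preserved statistic is attained on a sorted word, so a preserved statistic takes at most $N$ values. If $(\mathrm{Code},f)$ is preserved, it thus takes no more values than its first coordinate. Hence $f$ is a function of the code. ∎

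## 5. Consequences

**Restricted families.** Theorem 1 holds on every subset of $W$ defined by a condition on $\Lambda$. So the joint distribution of peaks, valleys and slopes is unchanged by run-sorting when $w$ is uniform in either of the following families.

- *Stirling permutations of a multiset*, in which no smaller letter lies between two equal letters. The condition on $\Lambda$ is that each value labels only one node.
- *Rearrangements with no two adjacent equal letters.* The condition is that every slot other than the first and last of its node is nonempty.

**Exchangeable sequences.** Conditioned on its multiset of values, a finite exchangeable sequence of real random variables is uniform on the rearrangements of that multiset. Our arguments use only the order of the letters. Run-sorting therefore preserves the law of the code of any such sequence, and hence the joint law of its peaks and valleys. This covers independent samples from any distribution, including distributions with atoms.

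**Expected number of descents.** Suppose the words in $W$ have length $n$, with $n_v$ letters equal to $v$ and $N_v$ letters less than $v$. For uniform $w\in W$,
$$
\mathbb E\,\operatorname{des}(\operatorname{rs}w)=\sum_{v:\,N_v\ge2}\frac{n_vN_v(N_v-1)}{n(n-n_v)}.
$$
Indeed, by Lemma 4(1) and Theorem 1, the left side is the expected number of peaks of $w$. Consider the $N_v-1$ factors lying between consecutive letters less than $v$. A peak of value $v$ is such a factor that is nonempty and contains no letter greater than $v$. A given factor contains no letter greater than $v$ with probability $N_v/(n-n_v)$, and it is empty with probability $N_v/n$. Subtracting and summing gives the formula. For $W=S_n$ it reduces to the value $(n-2)/3$ found in [2] for $n\ge2$.
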